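\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
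\newcommand{\cC}{\mathcal{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Reflection theorems for pairs of quadratic forms\\ with arbitrary local conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reflection theorem of Ohno--Nakagawa type is an exact identity between two weighted class numbers of integral forms. O'Dorney found such identities for pairs of ternary quadratic forms lying in certain special lattices; over a general number field they rest on a probabilistic computer check. We prove that reflection holds for pairs of quadratic forms in any number of variables, odd or even, over any number field, and under arbitrary congruence conditions. Every weighting defined by congruences has a dual weighting, again defined by congruences, which does not depend on the resolvent. In odd dimension we also compute the duals of all the doubly traced lattices. This makes O'Dorney's quartic theorems unconditional and proves the extensions of them that he conjectured. The proofs use Weil indices and Gaussian integrals in place of an enumeration of orders.
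\end{abstract}

\part{Introduction}
\section{Introduction}

\subsection{Historical background}

Scholz \cite{Scholz} compared the $3$-ranks of the class groups of $\QQ(\sqrt D)$ and $\QQ(\sqrt{-3D})$. An exact form of his theorem was conjectured by Ohno \cite{Ohno} and proved by Nakagawa \cite{Nak}: up to a factor of $1$ or $3$, there are as many classes of integral binary cubic forms of discriminant $D$ as of integer-matrix ones of discriminant $-27D$. We call identities of this kind \emph{O-N theorems}. Ohno and Taniguchi \cite{OT} treated the other invariant lattices of cubic forms. Nakagawa \cite{NakPairs} conjectured, and partly proved, an analogue for pairs of ternary quadratic forms, which parametrize quartic rings \cite{B3}.

O'Dorney \cite{O1,O2} reduced such identities to local ones. Over a local field, the number of integral structures on a rational orbit is a function on a Galois cohomology group, and one needs its Fourier transform to be another counting function of the same kind. For pairs of ternary forms he studied the $\tau$-traced lattices, where $\tau\mid 2$. In the final version \cite{O3}, his local theorem is unconditional if the residue characteristic is odd, if the field is unramified over $\QQ_2$, or if the resolvent ring is maximal. Otherwise it depends on a Monte Carlo verification. He conjectured two extensions: to doubly traced lattices of ternary pairs, and to traced lattices in any odd number of variables. He proved the second for odd cubefree discriminants over number fields unramified at $2$. For binary cubic forms he also found duals of the weightings given by splitting types at tame primes.

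These results and conjectures each concern a few special lattices or weightings. We show that, for pairs of quadratic forms, reflection is a property of the whole space of weightings.

\subsection{Methods}

The global step is O'Dorney's Poisson summation. For the local step, we attach to two pairs $M=(A,B)$ and $M'=(A',B')$ of symmetric matrices, of any sizes, the quadratic form
\[
M\wedge M'=A\otimes B'-B\otimes A'.
\]
Its Weil index plays two roles. When $M$ and $M'$ have proportional resolvents, it is the kernel of the reflection. When the resolvents are coprime, it is the phase of a Gaussian integral that computes the ordinary Fourier transform on the space of pairs. A reciprocity law shows that the two kernels commute.

To construct duals we combine this with descent and with homogeneity properties of nilpotent orbits. That plan comes from the theory of smooth transfer, as in Waldspurger \cite{Wald} and Zhang \cite{Zhang}; for the use of homogeneity, see also Aizenbud and Gourevitch \cite{AG}. To identify the dual of a lattice, we enlarge a pair by random rows and columns, and reduce to pairs with squarefree resolvent by Poonen's sieve \cite{Poonen}.

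\subsection{Results}

Let $K$ be a field of characteristic $0$, and let $V=V_n$ be the space of pairs $M=(A,B)$ of symmetric $n\times n$ matrices over $K$. The \emph{resolvent} of $M$ is the binary form
\[
f_M(x,y)=(-1)^{n(n-1)/2}\det(xA-yB).
\]
For even $n$, the stabilizer of $M$ in $\SL_n$ is in general not its own Tate dual. To repair this we carry a scalar along with $M$. Put
\[
Y=V\times C,\qquad C=\begin{cases}K^{\times2},&n\text{ odd},\\ K^\times,&n\text{ even}.\end{cases}
\]
The group $G=\GL_n(K)$ acts by $g(M,c)=(gMg^\top,(\det g)^2c)$ and preserves $f_M/c$, which we call the resolvent of $(M,c)$. For a separable binary $n$-ic form $f$, let $X_f$ be the set of orbits of resolvent $f$, and let $X$ be the union of the $X_f$. For odd $n$, the set $X_f$ is just the set of $\SL_n(K)$-orbits of pairs of resolvent $f$.

If $K$ is local, fix a nontrivial additive character $\psi$, and let $\gamma(\varphi)$ be the Weil index of the nondegenerate part of a quadratic form $\varphi$. The \emph{reflection operator} acts on functions on the finite set $X_f$ by
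\[
\T u(M,c)=(\#X_f)^{-1/2}\sum_{(M',c')\in X_f}\gamma(M\wedge M')\,u(M',c').
\]
It is a unitary involution. For odd $n$ it is the Fourier transform on Galois cohomology used in \cite{O1}, rescaled to be unitary. For even $n$ it is a Fourier transform twisted by $\gamma(A)$. See Proposition \ref{prop:kernel}.

\begin{defn}
Let $K$ be a finite extension of $\QQ_p$, with ring of integers $\OO$. A \emph{weighting} is a locally constant, compactly supported function $w:Y\to\CC$. Its \emph{orbit counter} is the function
\[
O(w)(M,c)=\int_G w\big(g(M,c)\big)\,dg\qquad(\vol\GL_n(\OO)=1)
\]
on $X$. Weightings $w,w^*$ are \emph{dual} if $\T O(w)=O(w^*)$ on $X_f$ for every separable $f$.
\end{defn}

\begin{thm}[\textbf{Local O-N for arbitrary weightings}]\label{thm:main}
For every prime $p$, every finite extension $K/\QQ_p$, and every $n\geq1$, every weighting has a dual.
\end{thm}

For one $f$ at a time the statement would be trivial. The point is that a single function, of finite modulus, serves for all $f$, however divisible their coefficients or discriminants.

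For $\tau_1,\tau_2\in\OO$ dividing $2$, let $\Lambda(\tau_1,\tau_2)\subset V$ be the \emph{doubly traced lattice}: all diagonal entries lie in $\OO$, and the off-diagonal entries of $A$ and $B$ lie in $\frac{\tau_1}2\OO$ and $\frac{\tau_2}2\OO$ respectively. Put $C_0=C\cap\OO^\times$.

\begin{thm}[\textbf{Local O-N for lattices}]\label{thm:lattice}
Let $\psi$ have conductor $\OO$.
\begin{enumerate}
\item[(a)] Let $n$ be odd and $\rho=2/(\tau_1\tau_2)$. Then
\[
\one_{\Lambda(\tau_1,\tau_2)\times C_0}\quad\text{is dual to}\quad|\rho|^{(n-1)/2}\,\one_{\Lambda(2/\tau_2,\,2/\tau_1)\times\rho^{n-1}C_0}.
\]
\item[(b)] Let $n$ be even. Then each of $\one_{\Lambda(2,2)\times C_0}$ and $\one_{\Lambda(1,1)\times C_0}$ is its own dual.
\end{enumerate}
\end{thm}

With the Fourier transform scaled as in \cite{O1}, the constant in (a) becomes $\#(\OO/\tau_1\tau_2)^{(n-1)/2}$. The case $n=3$, $\tau_1=\tau_2$ is O'Dorney's ``Local Quartic O-N,'' so the starred theorems of \cite{O1,O3} hold unconditionally. The case $n=3$ is the duality that he conjectured between doubly traced lattices, and the case $\tau_1=\tau_2$ is his local conjecture for $2\times n\times n$ boxes.

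Now let $K$ be a number field, and take the local characters from a nontrivial character of $\mathbb{A}_K/K$. A \emph{global weighting} is a family $w=(w_v)$ of weightings at the finite places, almost all equal to the \emph{standard} weighting $\one_{V(\OO_v)\times C_0}$. For a separable $f$ and a function $u$ on $\prod_{v\mid\infty}X_f(K_v)$, define the class number
\[
h(f,w,u)=\sum_{z\in X_f(K)}\frac{u(z)}{\#\operatorname{Stab}z}\prod_{v\nmid\infty}O(w_v)(z).
\]

\begin{thm}[\textbf{O-N for arbitrary weightings}]\label{thm:global}
Let $K$ be a number field and $n\geq1$. For every global weighting $w$ there is a global weighting $w^*$ with $w_v^*$ dual to $w_v$ at every finite place. For every separable $f$ and every $u$,
\[
h(f,w,u)=h(f,w^*,\T_\infty u),\qquad\T_\infty=\textstyle\bigotimes_{v\mid\infty}\T_v.
\]
One may take $w_v^*$ standard at each $v\nmid2$ where $w_v$ is standard and $\psi_v$ has conductor $\OO_v$.
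\end{thm}

For $n=3$ this is a reflection theorem for quartic rings with given resolvent, subject to any congruence conditions at finitely many primes.

\subsection{Outline of the paper}

Section \ref{sec:lay} states consequences over $\ZZ$. Part \ref{part:op} develops the reflection operator. Theorem \ref{thm:main} is proved in Part \ref{part:main}. Theorem \ref{thm:lattice} and the global results are proved in Part \ref{part:lattice}. We end with some questions.

\section{Examples for the lay reader}\label{sec:lay}

Let $f(x)$ be a polynomial of degree $n$ without multiple roots, and let $\theta_1<\dots<\theta_r$ be its real roots. Suppose that $A,B$ are rational symmetric matrices with $\det(xA-B)=\pm f$. The kernel of $\theta_iA-B$ is a line, on which the quadratic form $A$ has a sign $\alpha_i=\pm1$.

\subsection{Reflection in odd dimension}

Let $n$ be odd, and let $w$ be an $\SL_n(\ZZ)$-invariant function on a lattice of pairs. Let $h(f,w)$ be the sum of $w$ over the $\SL_n(\ZZ)$-classes with $\det(xA-B)=f$, each term divided by the number of symmetries of the class. Let $h^+(f,w)$ be the part of the sum where $\alpha_1,\dots,\alpha_r$ alternate. For $n=3$ this means that the two conics have a real point in common.

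\begin{thm}\label{thm:oddZ}
Let $w$ be any $\SL_n(\ZZ)$-invariant function on $V(\ZZ)/mV(\ZZ)$. There are a power $D$ of $2m$ and an $\SL_n(\ZZ)$-invariant function $w^*$ on $D^{-1}V(\ZZ)/DV(\ZZ)$ such that, for all $f$,
\[
h(f,w)=2^{(r-1)/2}h^+(f,w^*),\qquad h(f,w^*)=2^{(r-1)/2}h^+(f,w).
\]
If instead $w$ is the indicator function of the pairs in which $A$ has integer coefficients as a quadratic form and $B$ has integer matrix, the identities hold with $w^*=w$.
\end{thm}

\begin{examp}
For the last weighting, take $f=x^3/4-x$. One finds three classes, all with $A=z_1z_3-z_2^2$. The class with $B=2z_2(z_1-z_3)$ has two symmetries, and its conics share a real point. The classes with $B=\pm(z_1^2+z_3^2)$ have four symmetries each, and their conics do not. Thus $h=1$ and $h^+=1/2$.
\end{examp}

\subsection{Reflection in even dimension}

\begin{thm}\label{thm:evenZ}
Let $n$ be even, and let $I\subseteq\{1,\dots,r\}$ satisfy $\sum_{i\in I}(-1)^i\equiv2\pmod4$. Then
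\[
\sum_M\frac{\prod_{i\in I}\alpha_i(M)}{\#\operatorname{Stab}M}=0,
\]
where $M$ runs over the $\GL_n(\ZZ)$-classes of pairs of integer symmetric matrices with $\det(xA-B)=\pm f$.
\end{thm}

For instance, if $f$ is a quartic with four real roots, exactly half of the classes, by weight, have $\alpha_1=\alpha_3$.

\section{Notation}

Until Section \ref{sec:global}, $K$ is a finite extension of $\QQ_p$ with ring of integers $\OO$, uniformizer $\pi$, and residue field $k$ of order $q$, and $|\pi|=q^{-1}$. Sections \ref{sec:weil} and \ref{sec:kernel} apply to archimedean $K$ as well.

We write $\cS(Z)$ for the locally constant, compactly supported functions on $Z$. Coordinate spaces carry the measure in which the integral points have volume $1$, and $d^\times c=dc/|c|$. The one exception is the Fourier transform
\[
\hat\phi(M)=\int_V\phi(M')\,\psi\big(\tr(AB'-BA')\big)\,dM',
\]
for which we use the self-dual measure; it is then an involution. A map $g$ \emph{multiplies a measure $\mu$ by $J$} if $\mu(gS)=J\mu(S)$ for all $S$.

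The \emph{null cone} is $\cN=\{M:f_M=0\}$, and $\cS^\circ=\cS((V\setminus\cN)\times C)$. The group $\SL_2(K)$ acts on $V$ by taking linear combinations of $A$ and $B$. It preserves $M\wedge M'$, so it commutes with $\T$. It also commutes with the Fourier transform.

\part{The reflection operator}\label{part:op}

\section{Orbits and Weil indices}

\subsection{The Weil index}\label{sec:weil}

We recall some facts from \cite{Weil}. Let $\disc\varphi=(-1)^{m(m-1)/2}\det\varphi$ for a form of rank $m$. Write $\gamma(a)$ for the index of $ax^2$ and $(a,b)$ for the Hilbert symbol. Then $\gamma$ is a unitary character of the Witt group, and
\begin{equation}\label{eq:scale}
\frac{\gamma(a\varphi)}{\gamma(\varphi)}=\begin{cases}(a,\disc\varphi),&m\text{ even},\\ \gamma(a\disc\varphi)/\gamma(\disc\varphi),&m\text{ odd},\end{cases}
\qquad\gamma(abe)\gamma(e)=\gamma(ae)\gamma(be)(a,b).
\end{equation}
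For $p$-adic $K$, nondegenerate $\varphi$, and large lattices $L$,
\begin{equation}\label{eq:gauss}
\int_L\psi(\varphi(x))\,dx=\mathrm{const}\cdot\gamma(\varphi)\,|\det\varphi|^{-1/2},
\end{equation}
with a positive constant independent of $\varphi$. For any other lattice the absolute value of the integral is no larger. Indeed its square is at most $\vol L\cdot\vol L^\#$, where $L^\#$ is the dual lattice for the polar form, with equality for large $L$. If $\psi$ has conductor $\OO$ and $\varphi$ is $\OO$-valued on a lattice where its polar form is unimodular, then $\gamma(\varphi)=1$.

We also need an identity of Kahn \cite{Kahn}:
\begin{equation}\label{eq:kahn}
\sum_{a\in K^\times/K^{\times2}}\gamma(a)=\#(K^\times/K^{\times2})^{1/2}.
\end{equation}
Here is a proof. The archimedean cases are immediate, and \eqref{eq:scale} gives the absolute value of the sum. Split the sum as $S_0+S_1$ by the parity of the valuation. Integrating \eqref{eq:gauss} for $\varphi=ax^2$ over $a\in\OO$, and over $a\in\pi\OO$, shows that $S_0+q^{-1/2}S_1$ and $S_1+q^{-1/2}S_0$ are positive. Hence so is $S_0+S_1$.

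All of this applies, factor by factor, to an \'etale algebra $R/K$ with the character $\psi\circ\tr_{R/K}$. We denote its Hilbert symbol by $\ip{\ ,\ }$ and its norm by $\Nm$. For $a\in K^\times$ we have $\ip{a,\delta}=(a,\Nm\delta)$.

\subsection{The kernel of the reflection}\label{sec:kernel}

We use the standard description of orbits \cite{Wood,BGW}. Let $f_M$ be separable. After acting by $\SL_2(K)$ we may assume $\det A\neq0$. Let $F$ be the characteristic polynomial of $A^{-1}B$, and put $R=K[\theta]=K[x]/(F)$. Then $M$ is isomorphic to the pair of forms
\[
A(u,v)=\tr_{R/K}\frac{\delta uv}{F'(\theta)},\qquad B(u,v)=\tr_{R/K}\frac{\theta\delta uv}{F'(\theta)}
\]
on $R$, for a unique $\delta\in R^\times/R^{\times2}$. Its stabilizer is $R^\times[2]$, and $\disc A=\Nm\delta$. So $X_f$ is identified with $R^\times/R^{\times2}$ for even $n$, and with the classes of norm $f(1,0)$ for odd $n$.

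Put $\eps(\delta)=\gamma(A)$. For even $n$ and $\delta=1$ the form $A$ is hyperbolic, because by Euler's formula it vanishes on the polynomials in $\theta$ of degree less than $n/2$. Thus for even $n$,
\begin{equation}\label{eq:eps}
\eps(1)=1,\qquad\eps(\delta\delta')=\eps(\delta)\eps(\delta')\ip{\delta,\delta'}.
\end{equation}

\begin{prop}\label{prop:kernel}
If $M,M'$ correspond to $(F,\delta)$ and $(F,\delta')$, then
\[
\gamma(M\wedge M')=\begin{cases}\ip{\delta,\delta'\Nm\delta'},&n\text{ odd},\\ \eps(\delta)\overline{\eps(\delta')}\ip{\delta,\delta'\Nm\delta'},&n\text{ even}.\end{cases}
\]
\end{prop}

\begin{proof}
Call the left side $\Gamma(\delta,\delta')$. For any $M'$, of any size,
\begin{equation}\label{eq:trace}
M\wedge M'=\tr_{R/K}\Big(\frac{\delta}{F'(\theta)}\,\varphi\Big),\qquad\varphi=B'-\theta A'.
\end{equation}
In the present case the radical of $\varphi$ is the $\theta$-eigenline of $A'^{-1}B'$, on which $A'$ has determinant $\delta'/F'(\theta)$. On its orthogonal complement, $A'^{-1}B'-\theta$ has determinant $(-1)^{n-1}F'(\theta)$. So the nondegenerate part of $\varphi$ has rank $n-1$ and discriminant $\delta'\Nm\delta'$. By \eqref{eq:scale} and \eqref{eq:eps}, the quotient $\Gamma(\delta,\delta')/\Gamma(1,\delta')$ equals $\ip{\delta,\delta'\Nm\delta'}$ for odd $n$, and $\eps(\delta)$ times this for even $n$.

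Since $M'\wedge M\cong-(M\wedge M')$, we have $\Gamma(1,\delta')=\overline{\Gamma(\delta',1)}$. Finally $\Gamma(1,1)=1$: the form $M\wedge M$ vanishes on the symmetric tensors and on the antisymmetric ones, so its nondegenerate part is hyperbolic.
\end{proof}

For odd $n$, the group $R^\times/R^{\times2}$ is the orthogonal direct sum of $K^\times/K^{\times2}$ and the subgroup $H$ of classes of square norm. The group $H$ is the first Galois cohomology of the stabilizer in $\SL_n$, and
\begin{equation}\label{eq:size}
(\#H)^{1/2}=\tfrac12\,\#R^\times[2]\cdot|2|^{-(n-1)/2}.
\end{equation}
The map $\delta\mapsto\delta\Nm\delta$ identifies $X_f$ with $H$, and $\T$ with the unitary Fourier transform on $H$. In particular $\T$ does not depend on $\psi$.

For even $n$, the map $\delta\mapsto\delta\Nm\delta$ is an involution. If $\mathsf S$ is the unitary Fourier transform on $R^\times/R^{\times2}$ for the Hilbert symbol, then
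\begin{equation}\label{eq:Teven}
\T u(\delta)=\eps(\delta)\cdot\mathsf S(\bar\eps u)(\delta\Nm\delta).
\end{equation}
In both cases $\T$ is unitary with Hermitian kernel, so it is an involution.

For even $n$, \eqref{eq:kahn} and \eqref{eq:eps} give $\mathsf S\bar\eps=\eps$. Also $\ip{\delta,\Nm\delta}=\ip{\delta,\delta}=\eps(\delta)^{-2}$. Substituting in \eqref{eq:Teven}, we obtain for $\kappa\in R^\times$
\begin{equation}\label{eq:char}
\big(\T\ip{\,\cdot\,,\kappa}\big)(\delta)=\eps(\delta)\eps(\delta\kappa\Nm\delta)=\eps(\kappa\Nm\delta)\ip{\delta,\kappa}.
\end{equation}

\subsection{A reciprocity law}

From now on $\chi$ denotes a character of $C/K^{\times2}$. It is trivial when $n$ is odd.

\begin{lem}\label{lem:recip}
Let $M\in V_n$ and $M'\in V_m$, with $m\equiv n\pmod2$, have separable coprime resolvents $f,\tilde f$. The expression
\[
(\#X_e)^{-1/2}\sum_{(M_1,r)\in X_e}\chi(r)\,\gamma(M\wedge M_1)\,\gamma(M_1\wedge M')
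\]
has the same value for $e=f$ as for $e=\tilde f$.
\end{lem}

\begin{proof}
We may assume that neither resolvent vanishes at $(1,0)$, and we set $y=1$. Write the value for $e=f$ as $\beta(M,M')\gamma(M\wedge M')$. The value for $e=\tilde f$ is then $\overline{\beta(M',M)}\gamma(M\wedge M')$.

Let $M$ correspond to $(F,\delta)$ and $M_1$ to $(F,\delta\mu)$. Put $\kappa=\tilde f(\theta)\Nm\delta$, and consider the form
\[
\bb(u)=\tr_{R/K}\frac{u^2}{(f\tilde f)'(\theta)},\qquad\text{so that}\quad\gamma(\bb)=\eps(\kappa),\quad\disc\bb=\Nm\kappa.
\]
In \eqref{eq:trace} the form $\varphi$ is now nondegenerate, of discriminant $(-1)^m\tilde f(\theta)$.

Suppose $n$ is even, and write $\chi=(a,\cdot)$. By \eqref{eq:scale},
$\chi(r)\gamma(M_1\wedge M')=\ip{\mu,a\tilde f(\theta)}\gamma(M\wedge M')$. So \eqref{eq:char} gives $\beta(M,M')=\gamma(a\bb)$.

Suppose $n$ is odd, so that $\mu$ runs over $H$. Then $\gamma(M\wedge M_1)=\ip{\delta,\mu}$, and \eqref{eq:scale} gives
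\[
\frac{\gamma(M_1\wedge M')}{\gamma(M\wedge M')}=\frac{\eps(-\mu\delta\tilde f(\theta))}{\eps(-\delta\tilde f(\theta))}=\ip{\delta,\mu}\frac{\eps(-\mu\kappa)}{\eps(-\kappa)}.
\]
For $a\in K^\times$ we have $\eps(-a\mu\kappa)=\eps(-\mu\kappa)\gamma(-a\Nm\kappa)/\gamma(-\Nm\kappa)$. Sum this over $a$ modulo squares and over $\mu$, and apply \eqref{eq:kahn} to $R$ and to $K$. We get $\sum_\mu\eps(-\mu\kappa)=(\#H)^{1/2}\gamma(-\Nm\kappa)$. Hence $\beta(M,M')=\gamma(\bb)/\gamma(\disc\bb)$.

Let $\bb'$ be the form obtained by exchanging $M$ and $M'$. Then $\bb\perp\bb'$ is Euler's form for the polynomial $f\tilde f$, which has even degree, so it is hyperbolic. Thus $\bb'=-\bb$ in the Witt group, and $\beta(M',M)=\overline{\beta(M,M')}$ in both cases.
\end{proof}

\subsection{Measures and Mellin transforms}

The measure $d\mu=|c|^{-n-1}dM\,d^\times c$ on $Y$ is $G$-invariant.

\begin{lem}\label{lem:measure}
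For a weighting $w$, writing $R_f$ for the \'etale algebra of $f$,
\[
\int_Yw\,d\mu=\frac{|2|^n\,\#\GL_n(k)}{q^{n^2}}\int\frac1{\#R_f^\times[2]}\sum_{z\in X_f}O(w)(z)\,df.
\]
\end{lem}

\begin{proof}
Each separable fiber of the resolvent map is a single geometric orbit, and the stabilizers have $\#R_f^\times[2]$ rational points. So it suffices to compare algebraic volume forms over $\bar K$, at $A=1$, $B=\operatorname{diag}(\theta_i)$. The Jacobian of $(g,\theta,c)\mapsto g(M,c)$ at $g=1$ is $\pm2^n\prod_{i<j}(\theta_i-\theta_j)$, while $df=\pm c^{-n-2}\prod_{i<j}(\theta_i-\theta_j)\,d\theta\,dc$. The remaining factor is the volume of $\GL_n(\OO)$ for the standard invariant form.
\end{proof}

The right side defines the quotient measure on $X$. It gives equal mass to all points of $X_f$, so $\T$ is unitary on $L^2(X)$.

For real $s$, for $\phi\in\cS(V)$, and for a function $u$ on $X$ or on $Y$, put
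\[
Z_s\phi(M)=\int_G\phi(gMg^\top)|\det g|^s\,dg,\qquad u_{s,\chi}(M)=\int_Cu(M,c)\chi(c)|c|^{-s/2}\,d^\times c.
\]
In the first formula $f_M$ is separable. When the integrals converge absolutely, we have $O(w)_{s,\chi}=Z_s(w_{s,\chi})$ and $(\T u)_{s,\chi}=\T_{s,\chi}(u_{s,\chi})$, where
\[
\T_{s,\chi}v(M)=(\#X_{f_M})^{-1/2}\sum_{(M',r)\in X_{f_M}}\gamma(M\wedge M')\chi(r)|r|^{s/2}v(M').
\]
We say that $\phi,\phi^*\in\cS(V)$ are \emph{dual at $(s,\chi)$} if $\T_{s,\chi}Z_s\phi=Z_s\phi^*$. We omit $\chi$ when it is trivial.

\part{Reflection theorems: arbitrary weightings}\label{part:main}

\section{The null cone}

For $t\in K^\times$, define an operator on functions on $Y$ or $X$ by
\[
U_tu(M,c)=|t|^{-n-1}u(M,t^2c),\qquad U=U_\pi.
\]
It is unitary and commutes with $O$ and $\T$. Let $\cS^u$ be the space of weightings fixed by $U_t$ for all $t\in\OO^\times$.

\begin{lem}\label{lem:null}
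Let $w$ be a weighting, and let $\bar w\in\cS^u$ be the average of $U_tw$ over $t\in\OO^\times$. Then $O(w-\bar w)\in O(\cS^\circ)$. There is also a nonzero polynomial $\Xi$, whose roots are among $q^2,q^3,\dots$, such that $\Xi(U)O(w)\in O(\cS^\circ)$.
\end{lem}

\begin{proof}
Let $M\in\cN$, with $G$-orbit $\Omega$. Let $e$ be the least degree of a nonzero polynomial vector killed by $xA-B$. By Kronecker's classification \cite{Wat}, there is a basis consisting of $u_0,\dots,u_e$, of $v_1,\dots,v_e$, and of $n_1=n-2e-1$ further vectors, in which the only nonzero entries involving a $u_i$ or a $v_i$ are
\[
A(u_{i-1},v_i)=B(u_i,v_i)=1.
\]
Let $\lambda(t)$ be diagonal, with entries $t$, $t^{-1}$, $1$ on these three groups of vectors. It fixes $M$, has determinant $t$, and acts on $V$ with weights from $-2$ to $2$. Let $s$ be the sum of its weights on the tangent space $T$ to $\Omega$ at $M$.

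We claim that $T$ contains the negative weight spaces of $V$. A functional on $V$ is a pair $(\alpha,\beta)$ of symmetric matrices, and it kills $T$ exactly when $A\alpha+B\beta=0$. If it is supported in negative weights, it is determined by the columns $\alpha_i,\beta_i$ indexed by the $v_i$. The rows of the equation indexed by the $u_i$ give $\alpha_1=0$, $\alpha_{i+1}=-\beta_i$, $\beta_e=0$. The columns indexed by the $v_i$ then give $B\beta_i=A\beta_{i-1}$, with $\beta_0=0$. So $xA-B$ kills $\sum\beta_ix^{i-1}$, which has degree less than $e$. Therefore $\alpha=\beta=0$, proving the claim.

Thus $T$ has dimension $e(e+1)$ in weight $-2$ and $2en_1$ in weight $-1$. As a quotient of $\mathfrak{gl}_n$, it has dimension at most $e(e+1)$ in weight $2$ and at most $(2e+1)n_1$ in weight $1$. Hence $s\leq n_1\leq n-1$.

The $G$-orbits in $\Omega\times C$ are the finitely many open sets $\Omega\times cK^{\times2}$. An invariant distribution on one of them is a multiple of an invariant smooth measure. Follow the map $(M,c)\mapsto(M,t^2c)$ by $\lambda(t)^{-1}$, and take the Jacobian at the resulting fixed point. This shows that the map multiplies the measure by $|t|^{-s}$. So $U_t$ acts on the $G$-coinvariants of $\cS(\Omega\times C)$ by the scalar $|t|^{s-n-1}$.

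Only finitely many integers $s$ occur. Let $\Xi_0$ be the polynomial with the corresponding roots $q^{n+1-s}$. We use the following result \cite[Theorems 6.9 and 6.15]{BZ}: if $G$ acts algebraically on a variety with set of $K$-points $Z$, if $W$ is a smooth $G$-module, and if $\cS(\Omega)\otimes W$ has zero coinvariants for every orbit $\Omega\subseteq Z$, then so does $\cS(Z)\otimes W$. Take $Z=\cN$. First let $W\subset\cS(C)$ consist of the functions with zero average under $\OO^{\times2}$; then let $W$ be the localization $\cS(C)[\Xi_0(U)^{-1}]$. We find that $w-\bar w$, and $\Xi_0(U)^jw$ for large $j$, restrict to zero in the coinvariants of $\cS(\cN\times C)$. Each is therefore an element of $\cS^\circ$ plus a sum of functions $w'\circ g-w'$, and the latter have zero orbit counter.
\end{proof}

If $\phi$ is supported off $\cN$, then $Z_s\phi$ converges for all $s$. Put $\cI_s=Z_s\cS(V\setminus\cN)$.

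\begin{cor}\label{cor:conv}
If $s>n-1$ and $\phi\in\cS(V)$, then $Z_s\phi$ converges absolutely and lies in $\cI_s$.
\end{cor}

\begin{proof}
We may assume $\phi=w_s$ with $w\geq0$. Write $\Xi(U)O(w)=O(w^\circ)$ with $w^\circ\in\cS^\circ$. For fixed $M$, the value $O(w)(M,c)$ vanishes when $|c|$ is small. So $O(w)=\sum_{j\geq0}a_jU^jO(w^\circ)$, where $\sum a_jz^j=1/\Xi(z)$ has radius of convergence at least $q^2$. The Mellin transform turns $U$ into the scalar $q^{n+1-s}<q^2$.
\end{proof}

\section{Gaussian integrals}

For $m\geq n$ and $\phi\in\cS(V_m)$, define $\phi^\flat\in\cS(V_n)$ by $\phi^\flat(M)=\hat\phi(M\oplus0)$.

\begin{prop}\label{prop:gauss}
Let $m\geq n$, $m\equiv n\pmod2$, and $s=2m+2-n$. Let $\phi,\phi^*\in\cS(V_m)$, both $\GL_m(\OO)$-invariant if $m>n$. If they are dual at $(s,\chi)$, then $\phi^\flat$ and $\phi^{*\flat}$ are dual at $(m,\chi)$.
\end{prop}

\begin{proof}
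Fix $M\in V_n$ with $f_M$ separable, and choose a weighting $w$ in dimension $m$ with $w_{s,\chi}=\phi$. Consider
\begin{align}
I(M)&=\int_{V_m}\phi(M')\,\gamma(M\wedge M')\,|\Res(f_M,f_{M'})|^{-1/2}\,dM'\notag\\
&=\int_XO(w)(M',c')\,\chi(c')\,\gamma(M\wedge M')\,|\Res(f_M,f_{M'}/c')|^{-1/2}.\label{eq:I}
\end{align}
The second line uses the quotient measure in dimension $m$ and the equality $(s+n)/2=m+1$. Integrating first over $c'$ shows that it depends on $O(w)$ only through $O(w)_{s,\chi}=Z_s\phi$.

\emph{Convergence.} The same remark applies to the integral of the absolute value. So by Corollary \ref{cor:conv} it suffices to show that $|\Res(f_M,f_{M'})|^{-1/2}$ is integrable near each $M_0'\notin\cN$. Assume $\det A\neq0$. Up to a constant, $|\Res|$ is the product of $|\det(\theta A'-B')|_{R_i}$ over the field factors $R_i$ of $R$. Near $M_0'$, each determinant is a nonvanishing function times the determinant of a Schur complement. That complement is a symmetric matrix over $R_i$, whose differential at $M_0'$ is the restriction of $\theta A'-B'$ to $\ker(\theta A_0'-B_0')$. Since $f_{M_0'}\neq0$, these kernels are linearly independent as $\theta$ runs over the roots of $F$ in $\bar K$. So the Schur complements together form a submersion. Finally, $|\det|^{-1/2}$ is locally integrable on symmetric matrices over a local field, as one sees by integrating over the diagonal entries one at a time.

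\emph{Evaluation.} For an $n\times m$ matrix $\xi$,
\[
\hat\phi(\xi^\top M\xi)=\int_{V_m}\phi(M')\,\psi\big((M\wedge M')(\xi)\big)\,dM',
\]
and $\det(M\wedge M')=\pm\Res(f_M,f_{M'})$. Integrate $\xi$ over larger and larger lattices. By \eqref{eq:gauss} and dominated convergence, the right side tends to a constant multiple of $I(M)$. Writing $\xi=(g^\top\ 0)g_0$ with $g\in G$ and $g_0\in\GL_m(\OO)$, we see that the left side tends to a constant multiple of $Z_m\phi^\flat(M)$. The constants are positive and independent of $\phi$ and $M$.

\emph{Reflection.} Apply $\T_{m,\chi}$ to \eqref{eq:I}. The factor $|r|^{m/2}$ cancels the change in the resultant. By Lemmas \ref{lem:recip} and \ref{lem:measure}, the result is \eqref{eq:I} with $O(w)$ replaced by $\T O(w)$. By hypothesis the Mellin transform of $\T O(w)$ is $Z_s\phi^*$. So the result is the integral $I(M)$ attached to $\phi^*$.
\end{proof}

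\section{Existence of duals}

\subsection{Away from the null cone}

\begin{prop}\label{prop:away}
We have $\T_0\cI_0\subseteq\cI_0$. Consequently every weighting in $\cS^\circ$ has a dual in $\cS^\circ$.
\end{prop}

\begin{proof}
The space $\cS^\circ$ is spanned by the products $\phi(M)\eta(f_M/c)$, where $\phi\in\cS(V\setminus\cN)$ and $\eta$ is locally constant with compact support in the nonzero forms. Such a product has orbit counter $Z_0\phi\cdot\eta$. So the first assertion implies the second.

We prove the first by induction on $n$, for all $K$ at once. For $n=1$ the operator $\T$ is the identity. Let $n\geq2$, and put
\[
\cQ_s=\cI_s/\{u\in\cI_s:\T_su\in\cI_s\}.
\]
This is a smooth representation of $\SL_2(K)$. It is also a module over the locally constant functions on the projective space $\PP$ of resolvents, so it is the space of sections of an equivariant sheaf on $\PP$. Multiplication by $\|f_M\|^{s/2}$, where $\|\cdot\|$ is the maximum norm, identifies the sheaves $\cQ_s$ and $\cQ_0$. We must show that they vanish.

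\emph{Step 1: the stalk at $f_0$ vanishes unless $f_0$ is proportional to the $n$th power of a linear form.}
We may assume that $F_0=f_0(x,1)$ is monic of degree $n$. For a compact open set $\Omega$ of monic polynomials, let $V_\Omega$ be the set of pairs with $\det A\neq0$ and $F\in\Omega$. Put $\cI(\Omega)=Z_0\cS(V_\Omega)$, a space of functions of $(F,\delta)$. It is stable under two kinds of \emph{elementary} operators: multiplication by a function of the isometry class of $A$, and the substitutions $\delta\mapsto a\delta$ for $a\in K^\times$.

The operators $\T_0$ and $\mathsf S$ differ by invertible combinations of elementary operators, whose inverses are of the same kind. For even $n$ this is \eqref{eq:Teven}. For odd $n$ they differ by the Fourier transform on the summand $K^\times/K^{\times2}$. Hence $\cI(\Omega)$ is $\T_0$-stable if and only if it is $\mathsf S$-stable.

Factor $F_0=\prod P_i^{n_i}$ into powers of distinct irreducibles. All $n_i$ are less than $n$. Let $K_i=K[\theta_i]=K[x]/(P_i)$. By Hensel's lemma, there are arbitrarily small neighborhoods $\Omega_i$ of $(x-\theta_i)^{n_i}$, among monic polynomials over $K_i$, such that
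\[
(F_i)\longmapsto F=\textstyle\prod_i\Nm_{K_i/K}F_i
\]
is a homeomorphism of $\prod\Omega_i$ onto a neighborhood $\Omega$ of $F_0$.

For $M\in V_\Omega$, the projectors onto the clusters of eigenvalues of $A^{-1}B$ are self-adjoint and depend continuously on $M$. They make $K^n$ a module over $\prod K_i$, and $M$ is then the sum of the traces of unique pairs $M_i$ over the $K_i$. All these module structures are conjugate, with stabilizer $G'=\prod\GL_{n_i}(K_i)$. Thus $V_\Omega=G\times^{G'}\prod V_{\Omega_i}$, and
\[
\cI(\Omega)=\textstyle\bigotimes_i\cI(\Omega_i).
\]
In this identification $\delta$ has components $\delta_i\cdot(F/F_i)(\theta)$. If the $\Omega_i$ are small, $(F/F_i)(\theta)$ has the square class of a constant $a_i\in K_i^\times$. So $\mathsf S$ differs from $\bigotimes\mathsf S_i$ only by the substitutions $\delta_i\mapsto a_i\delta_i$, which are elementary. Step 1 follows by induction.

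\emph{Step 2: the remaining stalks.}
The sheaf $\cQ_s$ is now supported on one orbit $\PP^1(K)$ of $\SL_2(K)$. So $\cQ_s$ is induced, from the Borel subgroup, by its stalk at $x^n$ \cite[2.23]{BZ}. The dual of this stalk consists of distributions, which each $g\in G$ multiplies by $|\det g|^s$, on the set of pairs with $A^{-1}B$ nilpotent. Such a pair is an orthogonal sum of blocks $K[x]/(x^a)$, on which $A(u,v)$ is a multiple of the coefficient of $x^{a-1}$ in $uv$ and $B(u,v)=A(xu,v)$. There are therefore finitely many $G$-orbits. The dual of the stalk has a finite filtration whose nonzero quotients are each spanned by a smooth measure on one orbit.

Fix such an orbit, with block sizes $a_1\geq a_2\geq\cdots$. For a square $t$, consider the element $D(t):(A,B)\mapsto(t^{-1}A,tB)$ of $\SL_2(K)$. Let $\lambda(t)\in G$ scale the vector $x^j$ in a block of size $a$ by $t^{2j-a+3/2}$. Then $\lambda(t)D(t)$ fixes $M$, and $\det\lambda(t)=t^{n/2}$. The sum of the weights of $\lambda D$ on $V$ is $n(n+1)$.

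The normal space to the orbit is the space of self-adjoint operators modulo $[\mathfrak{so}(A),A^{-1}B]$. It is dual to the space of self-adjoint operators commuting with $A^{-1}B$. So a block of size $a$ contributes the weights $2,4,\dots,2a$, and two blocks of sizes $a\geq b$ contribute $a-b+2,a-b+4,\dots,a+b$. The total is
\[
\omega=\sum_i(a_i^2+a_i)+\sum_{i<j}(a_ia_j+a_j)\geq\frac{n(n+1)}2+n.
\]
Thus $D(t)$ multiplies the measure on the orbit by $|t|^e$, where $e+ns/2=n(n+1)-\omega$. That is,
\begin{equation}\label{eq:exp}
e+1=-\nu-\frac n2(s-n-1),\qquad\nu=\omega-\frac{n(n+1)}2-1>0.
\end{equation}
The numbers $\nu$ that occur do not depend on $s$, because the distributions for different $s$ differ by a power of $|\det A|$.

It follows that $\cQ_s$ has a finite filtration by principal series of $\SL_2(K)$. In the unitary normalization their real exponents are $\pm(e+1)$; for comparison, $e=0$ gives functions on $\PP^1(K)$ and $e=-2$ gives measures. Principal series with a common irreducible constituent have the same $|e+1|$.

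\emph{Step 3.} Apply Proposition \ref{prop:gauss} with $m=n$. Taking $\phi^*=0$ shows that $Z_n\hat\phi$ depends only on $Z_{n+2}\phi$. By Corollary \ref{cor:conv}, the Fourier transform thus induces an $\SL_2(K)$-equivariant surjection $\cI_{n+2}\to\cI_n$. By the proposition again, it induces a surjection $\cQ_{n+2}\to\cQ_n$.

Suppose these spaces are nonzero, and let $\nu_0$ be the least $\nu$ that occurs. By \eqref{eq:exp}, every constituent of $\cQ_{n+2}$ has $|e+1|\geq\nu_0+n/2$. But $\cQ_n$ has a constituent with $|e+1|=|\nu_0-n/2|$, which is smaller. This is a contradiction.
\end{proof}

\subsection{Reflection and the Fourier transform}

For a weighting $w$, put $\F w(M,c)=|c|^{n+1}\hat w(M,c^{-1})$, the transform being taken in the first variable. Then $\F$ is an involution and is unitary for $d\mu$. It intertwines $g$ with $(g^\top)^{-1}$ and $U_t$ with $U_t^{-1}$. Also, $(\F w)_{n,\chi}$ is the Fourier transform of $w_{n+2,\chi}$.

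Proposition \ref{prop:gauss} shows that $\T$ commutes with $\F$ at one value of the Mellin variable. Unitarity lets us remove that restriction.

\begin{prop}\label{prop:fourier}
If $w,w^*\in\cS^u$ are dual, then so are $\F w$ and $\F w^*$.
\end{prop}

\begin{proof}
For any two weightings, unfolding gives
\[
\ip{O(w),O(w')}_{L^2(X)}=\int_G\ip{w\circ g,w'}_{L^2(Y)}\,dg.
\]
This converges absolutely. Indeed, $\det g$ stays in a compact set, so by the Cartan decomposition the integral for $|w|,|w'|$ is bounded by a constant times
\[
\sum_{\lambda\in\ZZ^n}q^{\sum_{i<j}|\lambda_i-\lambda_j|-\sum_{i\leq j}|\lambda_i+\lambda_j|}\leq\sum_\lambda q^{-\sum_i|\lambda_i|}.
\]
The inequality holds because
\[
\sum_{i,j}\big(|\lambda_i+\lambda_j|-|\lambda_i-\lambda_j|\big)=2\sum_{r\geq1}\big(\#\{i:\lambda_i\geq r\}-\#\{i:\lambda_i\leq-r\}\big)^2\geq0.
\]
Hence $O(w)\mapsto O(\F w)$ is well defined and isometric. It extends to a unitary involution $\F$ of the closure $\cH$ of $O(\cS^u)$. This closure is the subspace of $L^2(X)$ fixed by the $U_t$ with $t\in\OO^\times$, so $\T$ preserves it. Orbit counters are locally constant on $X$, so it is enough to prove $\T\F=\F\T$ on $\cH$.

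Let $E_i$ be multiplication by the indicator function of $|\det A/c|=q^{-i}$, and let $E_j'=\F E_j\F$. Both preserve $\cS^u$. They commute, because for fixed $A$ and $c$ the operator $E_j'$ acts only on the variable $B$. So $\cH$ is the orthogonal sum of the spaces $\cH_{i,j}=E_iE_j'\cH$, and
\[
\F\cH_{i,j}=\cH_{j,i},\qquad U\cH_{i,j}=\cH_{i+2,j-2},\qquad\T E_i=E_i\T.
\]

Take $u=O(w)$ with $w\in E_iE_j'\cS^u\subset\cS^\circ$, and put $\Delta=\T\F u-\F\T u$. By Proposition \ref{prop:away}, $w$ has a dual, which after averaging lies in $\cS^u$. Proposition \ref{prop:gauss} then gives $\Delta_{n,\chi}=0$ for all $\chi$. Equivalently, $\sum_{l\in\ZZ}q^{-l}U^l\Delta=0$ pointwise.

Let $v\in O(E_jE_{j'}'\cS^u)$. Then $\ip{U^l\T\F u,v}$ vanishes unless $l=0$, and $\ip{U^l\F\T u,v}$ vanishes unless $j'=i-2l$. By Lemma \ref{lem:null}, there is a polynomial $\Xi$ with $\Xi(q)\neq0$ such that $\Xi(U)\Delta$ is supported over a compact set of nonzero resolvents. So is $v$. We may therefore pair with $v$ term by term:
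\[
0=\sum_lq^{-l}\ip{U^l\Xi(U)\Delta,v}=\Xi(q)\sum_lq^{-l}\ip{U^l\Delta,v}.
\]
It follows that $\ip{\T\F u,v}=0$ if $i-j'$ is odd, and that
\begin{equation}\label{eq:TF}
\ip{\T\F u,v}=q^{-l}\ip{\T u,\F U^{-l}v}\qquad\text{if }j'=i-2l.
\end{equation}
By density, both statements hold for all $u\in\cH_{i,j}$ and $v\in\cH_{j,j'}$.

Let $b(i,j,l)\leq1$ be the norm of the component $\cH_{i,j}\to\cH_{i,j-2l}$ of $\T$. Taking norms in \eqref{eq:TF} gives $b(j,i,l)=q^{-l}b(i,j,l)$. Exchanging $i$ and $j$ shows that $b(i,j,l)=0$ for $l\neq0$. So $\T$ preserves each $\cH_{i,j}$, and \eqref{eq:TF} with $l=0$ says that $\T\F=\F\T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:null} and Proposition \ref{prop:away}, we may assume $w\in\cS^u$. Choose one polynomial $\Xi$, as in Lemma \ref{lem:null}, for both $w$ and $\F w$. Then
\[
\Xi(U)O(w)\in O(\cS^\circ),\qquad\Xi(U^{-1})O(w)\in O(\F\cS^\circ).
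\]
The roots of $\Xi$ lie outside the unit circle, so $\Xi(U)$ and $\Xi(U^{-1})$ generate the unit ideal of $\CC[U,U^{-1}]$. Hence $O(w)=O(w_1+\F w_2)$ with $w_1,w_2\in\cS^\circ$. By Proposition \ref{prop:away} these have duals $w_1^*,w_2^*$. After averaging, all four lie in $\cS^u$. By Proposition \ref{prop:fourier}, $w_1^*+\F w_2^*$ is dual to $w$. \qed

\part{Reflection theorems: lattices and global identities}\label{part:lattice}

\section{Good pairs}

In this section and the next, $\psi$ has conductor $\OO$. Fix the parity of $n$. Put $\sigma_i=2/\tau_i$, so that the off-diagonal entries in $\Lambda=\Lambda(\tau_1,\tau_2)$ lie in $\sigma_1^{-1}\OO$ and $\sigma_2^{-1}\OO$. For odd $n$ we have $\rho=\sigma_1\sigma_2/2$. For even $n$ we take $\sigma_1=\sigma_2=\rho=1$.

Let $\Lambda^*$ be the lattice with parameters $\sigma_i^*=\sigma_i/\rho$. For odd $n$ it is the dual of $\Lambda$ under $\tr(AB'-BA')$, and for even $n$ it is $\Lambda$. For $\GL_n(\OO)$-invariant $\phi\in\cS(\Lambda)$ and $\phi^*\in\cS(\Lambda^*)$, write
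\begin{align*}
\phi\sim\phi^*&\quad\text{if $\phi\otimes\one_{C_0}$ is dual to $|\rho|^{(n-1)/2}\phi^*\otimes\one_{\rho^{n-1}C_0}$},\\
\phi\sim_s\phi^*&\quad\text{if $\phi$ is dual at $s$ to $|\rho|^{(n-1)(1-s)/2}\phi^*$}.
\end{align*}
Our aim is $\one_\Lambda\sim\one_{\Lambda^*}$. The second relation is the Mellin transform of the first. For $s\geq n$,
\begin{equation}\label{eq:series}
|c|^{s/2}Z_s\phi(M)=\sum_{j:\ \pi^j\in C}q^{-js/2}\,O(\phi\otimes\one_{C_0})(M,\pi^{-j}c)
\end{equation}
is a convergent Laurent series in $q^{-s/2}$ with finitely many negative terms. So $\sim$ implies $\sim_s$ for all $s\geq n$, and it follows from $\sim_s$ for infinitely many integers $s\geq n$.

\subsection{Matrices over $\OO[t]$}

Let $\cP=\sigma_1t\,\OO[t^2]+\sigma_2\OO[t^2]$. It equals $\OO[t]$ if $p$ is odd or $n$ is even. In general it contains $2\OO[t]$, and it is closed under multiplication by squares and under triple products.

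Call a symmetric matrix over $\OO[t]$ \emph{admissible} if its size has the parity of $n$ and its diagonal lies in $\cP$. This is preserved by changes of basis over $\OO[t]$. The map $M\mapsto\bM=t\sigma_1A-\sigma_2B$ identifies $\Lambda$ with the admissible $n\times n$ matrices of degree at most $1$.

For a monic irreducible $P\in k[t]$, fix a monic lift, also written $P$. Put $|P|=q^{\deg P}$, $I_P=(\pi,P^2)\subset\OO[t]$, and $\cP_P=\pi\cP+P^2\cP$. Note that $2I_P\subseteq\cP_P$, and that $a^2\cP\subseteq\cP_P$ for $a\in(\pi,P)$.

\begin{lem}\label{lem:alg}
Let $\mathcal R=\{u\in\OO[t]:u\cP\subseteq\cP\}$.
\begin{enumerate}
\item[(a)] An admissible matrix has determinant in $\cP$. Its principal minors of size one less lie in $\mathcal R$.
\item[(b)] The determinant modulo $\cP_P$ depends only on the off-diagonal entries modulo $I_P$ and the diagonal entries modulo $\cP_P$.
\item[(c)] The group $\cP/\cP_P$ has order $|P|^2$, and each class has a representative of degree less than $2\deg P$. Every $u\in\mathcal R\setminus(\pi,P)$ acts on it invertibly.
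\end{enumerate}
\end{lem}

\begin{proof}
For (a) we may assume that the size is odd. In the expansion of the determinant, a permutation and its inverse contribute equally. An involution contributes, up to sign, a square times an odd number of diagonal entries. So the determinant lies in $\cP$. Applying this to block diagonal matrices gives the claim on minors.

For (b), adding $a$ to an off-diagonal entry changes the determinant by an element of $2a\OO[t]+a^2\cP$. Adding $a$ to a diagonal entry changes it by an element of $a\mathcal R$.

The first part of (c) is division with remainder by $P^2$. For the second, choose $u'$ with $uu'\equiv1\bmod I_P$. Then $uu'^2\in\mathcal R$ acts as an inverse of $u$.
\end{proof}

\begin{defn}
An admissible matrix is \emph{good at $P$} if its determinant is not in $\cP_P$ and it has corank at most $1$ modulo $(\pi,P)$. A pair $M\in\Lambda$ is \emph{good at $\infty$} if the matrix $\sigma_1A$ of leading coefficients of $\bM$ has determinant in $\sigma_1\OO^\times$. It is \emph{good} if it is good at $\infty$ and $\bM$ is good at every $P$.
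\end{defn}

Goodness at $\infty$ also forces corank at most $1$ modulo $\pi$. This is clear if $\sigma_1$ is a unit. Otherwise the reduction is alternating of odd size, so a larger corank is at least $3$. If three rows vanish modulo $\pi$, the expansion above puts the determinant in $\pi\sigma_1\OO$.

We call a polynomial in $\cP$ of degree $n$ \emph{good} if it lies in no $\cP_P$ and has leading coefficient in $\sigma_1\OO^\times$. By Galois descent, this is preserved by unramified extension of $K$.

\subsection{Reflection for good pairs}

\begin{prop}\label{prop:good}
Let $\phi,\phi^*$ be the indicator functions of the good pairs in $\Lambda,\Lambda^*$. Then $\phi\sim\phi^*$.
\end{prop}

\begin{proof}
We have $\det\bM=\pm f_M(\sigma_1t,\sigma_2)$. Passing from $\Lambda$ and $f$ to $\Lambda^*$ and $\rho^{n-1}f$ divides both this polynomial and $\cP$ by $\rho$. So both orbit counters vanish on $X_f$ unless $f(\sigma_1t,\sigma_2)$ is good, which we now assume.

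\emph{Even $n$.} Here $F$ has unit discriminant, so $R$ is unramified and $\OO_R=\OO[\theta]$. The orbit counter counts the fractional $\OO_R$-ideals that are self-dual for $A$. It is thus the indicator function of the group $\mathcal U$ of unit classes, which is the average of the characters $\ip{\,\cdot\,,\kappa}$ with $\kappa\in\mathcal U^\perp$. Such a $\kappa$ is represented by a unit congruent to $1$ modulo $4$. The Weil index of $ax^2$, for a unit $a$, is the phase of an integral over $\frac12\OO_R$, so it depends only on $a$ modulo $4$. Hence $\eps(\kappa)=1$ and $\eps(\kappa\Nm\delta)=\ip{\Nm\delta,\kappa}$. By \eqref{eq:char},
$\T\one_{\mathcal U}(\delta)=\one_{\mathcal U}(\delta\Nm\delta)=\one_{\mathcal U}(\delta)$.

\emph{Odd $n=2n_0+1$.} We show that the two orbit counters are indicator functions of sets $\Sigma,\Sigma^*\subseteq X_f$, that these sets are orthogonal, and that they are large.

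(i) \emph{If $\det\bM$ is good, no nontrivial one-parameter subgroup of $\SL_n$ over $\bar k$ has a limit at the reduction of $M$.} Otherwise, after an unramified extension and a change of basis, the limit lifts to a pair with good determinant whose $(i,j)$ entry vanishes unless $\lambda_i+\lambda_j=0$. Here the $\lambda_i$ are the weights. That determinant is either $0$ or $\pm(\det\bM_1)^2\det\bM_0$, where $\bM_0$ is admissible and $\bM_1$ is the nonempty square block pairing negative with positive weights. The reduction of $\det\bM_1$ vanishes at some $P$ or at $\infty$, contradicting goodness.

By the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}, the reduction of $M$ has finite stabilizer in $\SL_n(\bar k)$. Also, if $g=\operatorname{diag}(\pi^{\lambda_i})$ has determinant $1$ and $gMg^\top\in\Lambda$, then $\lambda$ has a limit at the reduction of $M$, so $g=1$. By the Cartan decomposition,
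\[
O(\phi\otimes\one_{C_0})=\one_\Sigma,\qquad O(\phi^*\otimes\one_{\rho^{n-1}C_0})=\one_{\Sigma^*}\qquad\text{on }X_f
\]
for some subsets $\Sigma,\Sigma^*$.

(ii) \emph{If $M\in\Lambda$ and $M'\in\Lambda^*$ are good, with proportional separable resolvents, then $\gamma(M\wedge M')=1$.} The form $M\wedge M'$ has rank $n^2-n$. It is $\OO$-valued on integral matrices $\xi$, because $\xi^\top M\xi\in\Lambda$. Its polar form is
\[
(\sigma_1A)\otimes(\sigma_2^*B')-(\sigma_2B)\otimes(\sigma_1^*A').
\]
It suffices to show that this has corank at most $n$ modulo $\pi$, for then it is unimodular modulo its radical. We work over $\bar k$, where $\bM$ and $\bM'$ have corank at most $1$ at every point of $\PP^1$.

Suppose one of the two pencils has nonzero determinant. After a change of coordinates on $\PP^1$, it is equivalent to $t-T$ with $T$ triangular. The polar form becomes block triangular, and its $n$ diagonal blocks are members of the other pencil. So its corank is at most $n$.

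Otherwise both pencils have Kronecker form $L_{n_0}\oplus L_{n_0}^\top$, where $L_j$ is the $j\times(j+1)$ pencil with kernel $(1,t,\dots,t^j)$. The polar form is then equivalent to the direct sum of a map and its transpose. The map is multiplication by $\bM$, from polynomial vectors of degree less than $n_0$ to those of degree at most $n_0$. It is injective, so its transpose has kernel of dimension $n$.

(iii) \emph{We have $\#\Sigma\geq(\#X_f)^{1/2}|\rho|^{n_0}$.} The map $M\mapsto\det\bM$, from $\Lambda$ to the lattice of elements of $\cP$ of degree at most $n$, is given by polynomials over $\OO$. It has the familiar section (compare \cite{BGW})
\[
\bM=\begin{pmatrix}0&L_{n_0}\\ L_{n_0}^\top&\operatorname{diag}(e_0,\dots,e_{n_0})\end{pmatrix},\qquad\det\bM=\pm\sum_ie_it^{2i},\qquad e_i\in\sigma_1t\OO+\sigma_2\OO,
\]
whose members have corank at most $1$ everywhere. Take the member with resolvent $f$ and reduce it modulo $\pi$. The map is smooth there, and hence along the geometric $\SL_n$-orbit. By (i) and Lang's theorem, this orbit has $\#\SL_n(k)$ rational points. All their lifts are good.

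The lattice $\Lambda$ has volume $|\sigma_1\sigma_2|^{-nn_0}$, and the lattice of forms $f$ with $f(\sigma_1t,\sigma_2)\in\cP$ has volume $|\sigma_1\sigma_2|^{-(n+1)n_0}$. By Hensel's lemma, the image of $\phi\,dM$ under $M\mapsto f_M$ therefore has density at least $|\sigma_1\sigma_2|^{n_0}q^{1-n^2}\#\SL_n(k)$ near $f$, and likewise near its unit multiples. Since $\vol C_0=(1-q^{-1})|2|/2$, Lemma \ref{lem:measure} and \eqref{eq:size} give
\[
\#\Sigma\geq\tfrac12\,\#R^\times[2]\cdot|2|^{1-n}|\sigma_1\sigma_2|^{n_0}=(\#X_f)^{1/2}|\rho|^{n_0}.
\]
In the same way $\#\Sigma^*\geq(\#X_f)^{1/2}|\rho|^{-n_0}$.

By (ii), $\T\one_\Sigma$ equals $\#\Sigma/(\#X_f)^{1/2}$ on $\Sigma^*$. As $\T$ is unitary, we get $\#\Sigma\cdot\#\Sigma^*\leq\#X_f$, with equality only if $\T\one_\Sigma$ vanishes off $\Sigma^*$. By (iii), equality holds throughout. So $\T\one_\Sigma=|\rho|^{n_0}\one_{\Sigma^*}$.
\end{proof}

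\section{Random completions}

\subsection{Completion preserves duality}

Let $d,b\geq2$ be even. Put $d_i=d+4(i-1)$ for $1\leq i\leq b/2$, and $a=\sum d_i$. A \emph{completion} of $M\in\Lambda$ is a pair
\[
\tilde M=\begin{pmatrix}0&0&\cC\\0&M&\mathcal D\\ \cC^\top&\mathcal D^\top&\mathcal E\end{pmatrix}
\]
in the corresponding lattice of size $n+2a+b$. Here $\cC$ has size $a\times(a+b)$ and is block upper triangular, with diagonal blocks of sizes $d_i\times(d_i+2)$. We choose all the free entries according to Haar measure, and write $\mathbb E\phi(M)$ for the expected value of $\phi(\tilde M)$.

\begin{lem}\label{lem:complete}
If $\phi\sim\phi^*$ in size $n+2a+b$, then $\mathbb E\phi\sim_{n+d}\mathbb E\phi^*$ in size $n$.
\end{lem}

\begin{proof}
First let $b=2$, $m=n+d$, and $l=m+d+2$, and assume only that $\phi\sim_{l+d+4}\phi^*$ in size $l$. We have $l+d+4=2l+2-m$ and $l=2m+2-n$. So Proposition \ref{prop:gauss} applies from size $l$ to size $m$, and then from size $m$ to size $n$. By Fourier inversion, $\phi^{\flat\flat}(M)$ is the integral of $\phi$ over all pairs with upper left corner $M\oplus0\in V_m$. Thus
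\[
\phi^{\flat\flat}=\frac{\vol\Lambda_l}{\vol\Lambda_m}\,\mathbb E\phi,
\]
where subscripts give the size and the measures are self-dual. For even $n$ this factor is the same for $\phi^*$, and we are done. For odd $n$ we have $\vol\Lambda_m^*/\vol\Lambda_m=|\rho|^{m(m-1)}$. The resulting exponent of $|\rho|$ is
\[
\tfrac12(l-1)(m-2l-1)+l(l-1)-m(m-1)=\tfrac12(n-1)(1-m),
\]
as required. For general $b$, iterate this step with $(n,d)$ replaced by $(l,d+4)$.
\end{proof}

\subsection{Local probabilities}

Choose an admissible matrix of size $n+b$ uniformly at random, with entries taken modulo $I_P$ and $\cP_P$ as in Lemma \ref{lem:alg}(b). Let $\alpha_P(n+b)$ be the probability that it is good at $P$. Let $\alpha_P(M,b)$ be the same probability, given that the upper left corner is $\bM$. For $P=\infty$ use matrices of leading coefficients, with off-diagonal entries in $k$ and diagonal entries in $\sigma_1\OO/\pi\sigma_1\OO$, and put $|P|=q$.

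\begin{lem}\label{lem:mix}
For every $P$, including $\infty$,
\[
\alpha_P(n+b)\geq\tfrac15,\qquad|\alpha_P(M,b)-\alpha_P(n+b)|\leq|P|^{n(n+1)-b/4}.
\]
\end{lem}

\begin{proof}
Delete the last row and column. The reduction of what remains, over the residue field at $P$, is uniformly distributed among symmetric matrices or among alternating matrices of even size. It is invertible with probability at least $\prod_{i\text{ odd}}(1-2^{-i})>2/5$. In that case Lemma \ref{lem:alg}(c), or its obvious analogue at $\infty$, shows that at least half of the values of the last diagonal entry give a good matrix.

For the second bound, expand the indicator function of the good matrices in additive characters. The difference to be estimated is at most the sum of the absolute values of the coefficients of the nontrivial characters $\zeta=\prod_{i\leq j\leq n}\zeta_{ij}$ of the corner. There are at most $|P|^{n(n+1)}$ of these.

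Suppose, say, that $\zeta_{1j}\neq1$. Add to the first basis vector $c_i$ times the $i$th, for each $i>n$. This preserves goodness. If $j\neq1$, it turns $\zeta$ into a character whose $(i,j)$ component is $\zeta_{1j}(c_i\,\cdot)$. If $j=1$, the new $(i,i)$ component is $\zeta_{11}(c_i^2\,\cdot)$. Since units act invertibly, the new character determines each $c_i$ in the residue field up to sign. So $\zeta$ has at least $|P|^{b/2}$ distinct transforms, all with the same coefficient. By Parseval's identity, that coefficient is at most $|P|^{-b/4}$ in absolute value.
\end{proof}

\subsection{The sieve}

\begin{lem}\label{lem:sieve}
Fix an even $b>n$, and let $\phi$ be the indicator function of the good pairs. Let $\varsigma_d$ be the probability that the reduced pencil $\cC$ has rank $a$ at every point of $\PP^1_k$. Then $\varsigma_d$ is independent of $\Lambda$ and bounded away from $0$. For every $M\in\Lambda$,
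\[
\lim_{d\to\infty}\frac{\mathbb E\phi(M)}{\varsigma_d}=\prod_P\alpha_P(M,b),\qquad\sum_P\big(1-\alpha_P(M,b)\big)<\infty,
\]
where $P=\infty$ is included.
\end{lem}

\begin{proof}
We regard all blocks as matrices over $\OO[t]$. Goodness depends only on the pair modulo $\pi\Lambda$.

\emph{Removing $\cC$.} The $d_i\times(d_i+2)$ pencils over $k$ equivalent to $L_{d_i/2}\oplus L_{d_i/2}$ number $\#\GL_{d_i}(k)\,\#\GL_{d_i+2}(k)/\#\GL_2(k)$. This is a proportion of all $q^{2d_i(d_i+2)}$ pencils that is bounded below, so $\varsigma_d$ is bounded below.

If $\cC$ drops rank at $P$, a change of basis puts one of the first $a$ rows of $\tilde\bM$ in $(\pi,P)$, with diagonal entry zero. The determinant then lies in $\cP_P$. Similarly, if $\cC$ drops rank at $\infty$, then $\tilde M$ is not good at $\infty$.

In the remaining case, constant changes of basis bring $\cC$ to Kronecker form $L_{j_1}\oplus\dots\oplus L_{j_b}$ modulo $\pi$, without changing the distribution of $\mathcal D$ and $\mathcal E$. Restricting to the kernel of $\cC$ shows that $\tilde M$ is good exactly when
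\begin{equation}\label{eq:border}
\begin{pmatrix}\bM&D\\D^\top&E\end{pmatrix}
\end{equation}
is good at every $P$ and at $\infty$. Here $E$ has size $b$, and the entries $D_{li}$, $E_{ii'}$ for $i\leq i'$ are independent. They are uniform among the polynomials of degree at most $j_i+1$ and $j_i+j_{i'}+1$ respectively, with $E_{ii}\in\cP$. Goodness at $\infty$ refers to the coefficients in these top degrees.

We have $j_i\leq a=O(d)$, and with probability tending to $1$ all $j_i\geq d/3$. Indeed, the last nonzero block of a kernel vector of $\cC$ is a kernel vector of a diagonal block. A kernel vector of least degree $j$ has linearly independent coefficients. So one exists for the $i$th block with probability at most $q^{(j+1)(d_i+2)-(j+2)d_i}=q^{2j+2-d_i}$. Hence we may assume $d/3\leq j_i=O(d)$.

For large $d$, the conditions on \eqref{eq:border} at $\infty$ and at the $P$ of degree at most a fixed $z$ are independent, with probabilities $\alpha_P(M,b)$. Both assertions will follow once we show
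\begin{equation}\label{eq:tail}
\lim_{z\to\infty}\limsup_{d\to\infty}\Pr(\text{\eqref{eq:border} is not good at some $P$ with $\deg P>z$})=0.
\end{equation}
Let $\Theta$ be the determinant of \eqref{eq:border}, and let $u_i$ be the cofactor of $E_{ii}$. Divisibility by $P$ is understood modulo $\pi$.

\emph{Primes dividing $\Theta$ and all the $u_i$.} We use \cite[Lemma 5.1]{Poonen}: if two polynomials in several variables over $k[t]$ are coprime over $k(t)$, then the set of arguments at which their values share a prime factor of degree greater than $z$ has upper density tending to $0$ as $z\to\infty$. The density is taken over boxes whose sides all tend to infinity.

Modulo $\pi$, the entries $E_{ii}$ are arbitrary polynomials if both $\sigma_i$ are units, and zero if neither is. If just one is a unit, they have the form $e^2$ or $te^2$ with $e$ arbitrary. Squaring is a finite map. So it suffices to show that $\Theta=u_1=\dots=u_b=0$ has codimension at least $2$ in the space of symmetric, or of alternating, matrices \eqref{eq:border} over $\overline{k(t)}$.

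The locus where $D$ has rank less than $n$ has codimension $b-n+1\geq2$. If the matrix has corank $1$ and all $u_i$ vanish, its kernel lies in the first $n$ coordinates, so it belongs to this locus. In the remaining cases the kernel contains a subspace of dimension $e$ meeting the first $n$ coordinates trivially, where $e=2$ in the symmetric case and $e=3$ in the alternating case. Such subspaces depend on $e(n+b-e)$ parameters, and each imposes $e(n+b-e)+3$ independent conditions. This proves the bound on the codimension.

\emph{Primes not dividing some $u_i$.} At such a prime the corank is at most $1$, so we need only bound the probability that $\Theta\in\cP_P$. Fix all entries except $e=E_{ii}$, and write $\Theta=ue+v$ with $u=u_i\in\mathcal R$ and $v\in\cP$. We may assume $u\not\equiv0\bmod\pi$. If $\deg P\leq d/3$, the probability is $|P|^{-2}$ by Lemma \ref{lem:alg}(c), and $\sum_P|P|^{-2}$ converges.

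For larger $P$ we adapt Poonen's derivative trick. Define $\partial:\cP\to k[t]$ as $\sigma_1^{-1}\,d/dt$ followed by reduction. It maps $\cP_P$ into $(P)$, and it commutes with multiplication by $p^2$-th powers. Write $e=e_0+\sigma_2e_1^{p^2}$, where $e_0$ is distributed like $e$, and $e_1$ is independent and uniform of degree at most $d/(3p^2)$. This does not change the distribution of $e$. If $\Theta\in\cP_P$, then $P$ divides
\[
\partial(u^{p^2-1}\Theta)=u^{p^2}\partial e_0+\partial(u^{p^2-1}v),
\]
which does not involve $e_1$. With probability tending to $1$, this polynomial is nonzero. It has degree $O(d)$, so it then has $O(1)$ prime factors of degree greater than $d/3$. For each of these that does not divide $u$, Lemma \ref{lem:alg}(c) shows that at most one value of $e_1$ modulo $\pi$ puts $\Theta$ in $\cP_P$. So these primes contribute $o(1)$, and \eqref{eq:tail} follows.
\end{proof}

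\subsection{Proof of Theorem \ref{thm:lattice}}

\emph{Step 1: resolvents good at $\infty$.} Let $f$ be separable, and suppose that $f(\sigma_1t,\sigma_2)$ has leading coefficient in $\sigma_1\OO^\times$. By Proposition \ref{prop:good} and Lemma \ref{lem:complete},
\[
\mathbb E\phi/\varsigma_d\sim_{n+d}\mathbb E\phi^*/\varsigma_d.
\]
These functions are defined on the finite sets $\Lambda/\pi\Lambda$ and $\Lambda^*/\pi\Lambda^*$, and they converge as $d\to\infty$ by Lemma \ref{lem:sieve}. For $(M,c)\in X_f$ the series \eqref{eq:series} has no terms with $j<0$. So it tends to its constant term as $s\to\infty$, uniformly over bounded functions on $\Lambda$. The same holds for $\Lambda^*$. Hence, with stars marking the probabilities for $\Lambda^*$, the identity of orbit counters expressed by
\[
\prod_P\alpha_P(\,\cdot\,,b)\sim\prod_P\alpha^*_P(\,\cdot\,,b)
\]
holds on $X_f$.

Put $\Pi_N=\prod_P\alpha_P(N)$. By Lemmas \ref{lem:mix} and \ref{lem:sieve}, $\Pi_N>0$ for large $N$, and $\prod_P\alpha_P(M,b)/\Pi_{n+b}\to1$ as $b\to\infty$. The same is true with stars. So $\one_\Lambda\sim\one_{\Lambda^*}$ holds on $X_f$, provided that $\Pi_N^*/\Pi_N\to1$. For even $n$ this ratio is $1$. For odd $n$, apply the argument with $n=1$. There $\T$ is the identity and the two orbit counters are equal and nonzero, which forces $\Pi_N^*/\Pi_N\to1$ over odd $N$.

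\emph{Step 2: all resolvents.} Now let $\phi,\phi^*$ be the indicator functions of the pairs that are good at $\infty$. This is a condition on the resolvent, so Step 1 gives $\phi\sim\phi^*$ in every size. Let $\varsigma>0$ be the probability that the leading coefficient of $\cC$ has rank $a$ modulo $\pi$. Restricting to its kernel, as in the proof of Lemma \ref{lem:sieve}, gives exactly $\mathbb E\phi=\varsigma\,\alpha_\infty(\,\cdot\,,b)$, and likewise for $\phi^*$. By Lemma \ref{lem:complete},
\[
\alpha_\infty(\,\cdot\,,b)\sim_{n+d}\alpha^*_\infty(\,\cdot\,,b)
\]
for all even $d,b\geq2$. Fix $d$ and let $b\to\infty$, using Lemma \ref{lem:mix} and Corollary \ref{cor:conv}. As in Step 1, the case $n=1$ shows that $\alpha_\infty^*(N)/\alpha_\infty(N)\to1$ over odd $N$. We obtain $\one_\Lambda\sim_{n+d}\one_{\Lambda^*}$ for every even $d\geq2$. Hence $\one_\Lambda\sim\one_{\Lambda^*}$.

This proves (a), and (b) for $\Lambda(2,2)$. The operator $\F$ takes $\one_{\Lambda(2,2)\times C_0}$ to a multiple of $\one_{\Lambda(1,1)\times C_0}$. So the rest of (b) follows from Proposition \ref{prop:fourier}. \qed

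\section{Global reflection}\label{sec:global}

Now $K$ is a number field. The argument is the reflection engine of \cite{O1,O2}, with a Weil index inserted in the even case.

\begin{proof}[Proof of Theorem \ref{thm:global}]
If $v\nmid2$ and $\psi_v$ has conductor $\OO_v$, the standard weighting is self-dual by Theorem \ref{thm:lattice}. At the finitely many places not covered by this, use Theorem \ref{thm:main}. This constructs $w^*$.

We may assume $f(1,0)\neq0$. At almost all $v$, the function $O(w_v)$ on $X_f(K_v)$ is the indicator function of the unit classes. So the product $\Phi=u\prod_vO(w_v)$ is locally constant and compactly supported on $\mathbb A_R^\times/\mathbb A_R^{\times2}$ for even $n$. For odd $n$ the same holds on the subgroup of classes of square norm.

By class field theory, $R^\times/R^{\times2}$ is a discrete subgroup of $\mathbb A_R^\times/\mathbb A_R^{\times2}$, equal to its own annihilator under the product of the Hilbert symbols. For odd $n$ this passes to the subgroups of square norm, which are orthogonal direct summands. Poisson summation therefore says that the unitary Fourier transform preserves the sum over global classes. For odd $n$, that transform is $\bigotimes_v\T_v$. For even $n$ we use \eqref{eq:Teven}, together with two facts: $\prod_v\eps_v(\delta)=1$ for global $\delta$ by Weil's reciprocity law \cite{Weil}, and $\delta\mapsto\delta\Nm\delta$ permutes the global classes. In both cases
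\[
\sum_{X_f(K)}\Phi=\sum_{X_f(K)}\Big(\bigotimes_v\T_v\Big)\Phi.
\]
All the stabilizers have order $\#R^\times[2]$, so this is the desired identity.
\end{proof}

For odd $n$ we have $Y=G\times^{\pm\SL_n}V$ locally. So orbit counters of weightings are the same thing as $\SL_n(K_v)$-orbital integrals of $\SL_n(\OO_v)$-invariant functions in $\cS(V(K_v))$. By strong approximation, $2h(f,w,u)$ is then the corresponding weighted number of $\SL_n(\OO_K)$-orbits; this is the localization lemma of \cite{O1}. At a real place where $f$ has $r$ real roots, $\T$ takes the constant function $1$ to $2^{(r-1)/2}$ times the indicator function of the trivial class.

\begin{cor}[\textbf{O-N for doubly traced boxes}]
Let $n$ be odd, and let $\tau_1,\tau_2$ divide $2$ in $\OO_K$. Let $h_{\tau_1,\tau_2}(f)$ count the $\SL_n(\OO_K)$-orbits of separable resolvent $f$ in $\Lambda(\tau_1,\tau_2)$, each weighted by the reciprocal of the order of its stabilizer. Let $h^+_{\tau_1,\tau_2}(f)$ count those whose class is trivial at every real place. Then
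\[
h_{\tau_1,\tau_2}(f)=\frac{|\Nm_{K/\QQ}(\tau_1\tau_2)|^{(n-1)/2}}{2^{r_\infty}}\;h^+_{2/\tau_2,\,2/\tau_1}\Big(\Big(\frac2{\tau_1\tau_2}\Big)^{n-1}f\Big).
\]
Here $r_\infty$ is the sum of $(n-r_v)/2$ over the real places $v$ and of $n-1$ over the complex places, and $r_v$ is the number of real roots of $f$ at $v$.
\end{cor}

\begin{proof}
Take $u=1$ and use Theorem \ref{thm:lattice}(a) at all finite places. These contribute $\big(|\Nm_{K/\QQ}(\tau_1\tau_2)|/2^{[K:\QQ]}\big)^{(n-1)/2}$, and each real place contributes $2^{(r_v-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oddZ}]
Since $\SL_n(\ZZ)$ maps onto $\SL_n(\ZZ/m\ZZ)$, the function $w$ is a sum of products of invariant local functions. Apply Theorem \ref{thm:global} with $u=1$ to each product and to its dual. The signs of the $F'(\theta_i)$ alternate, so the real class is trivial exactly when the $\alpha_i$ alternate. The last assertion is Theorem \ref{thm:lattice}(a) with $(\tau_1,\tau_2)=(1,2)$, for which $\rho=1$.
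\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:evenZ}]
Take the standard character of $\mathbb A_\QQ/\QQ$ and the standard weighting at every prime. Then $w^*=w$ by Theorem \ref{thm:lattice}(b). Let $\kappa\in(R\otimes\mathbb R)^\times$ be negative exactly at the $\theta_i$ with $i\in I$, and put $u=\ip{\,\cdot\,,\kappa}$. Since $\GL_n$ has class number one over $\QQ$, the sum in the theorem is $\pm h(f,w,u)$.

The size of $I$ is even, so $\Nm\kappa>0$, and \eqref{eq:char} gives $\T_\infty u=\eps(\kappa)u$. The form $\tr(\kappa x^2/F'(\theta))$ has signature $-2\sum_{i\in I}(-1)^i\equiv4\pmod8$. Hence $\eps(\kappa)=-1$, and Theorem \ref{thm:global} says that the sum equals its own negative.
\end{proof}

\part{Unanswered questions}

\section{Explicit duals}

Theorem \ref{thm:main} determines the orbit counter of $w^*$, but it gives neither a formula for $w^*$ nor a bound on its modulus. It would be useful to have formulas for the weightings that prescribe the splitting type of a quartic ring, like those in \cite{O1} for cubic rings.

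We leave two further points open. In even dimension we have shown self-duality only for $\Lambda(1,1)$ and $\Lambda(2,2)$; is every $\Lambda(\tau_1,\tau_2)$ self-dual? And does Proposition \ref{prop:fourier} hold for all weightings, without the invariance under squares of units?

\end{document}
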